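\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\bf Sharp Uniform Large Deviations of Fractional Stochastic
Reaction-Diffusion Equations with Critical Multiplicative Noise on $\R^n$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study large deviations of a fractional stochastic reaction-diffusion
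equation on $\R^n$ with a dissipative drift of order $p-1$, where $p>2$.
We first prove the large deviation principle in the full energy space,
uniformly over bounded initial data, using only the monotonicity and
coercivity conditions that give well-posedness. Neither strong
dissipativeness nor spatial localization of the noise is required. For
power-like drifts the noise may have order $p/2$, and this order cannot be
increased. We then give an integral test that is necessary and sufficient
for uniformity over all initial data in $L^2(\R^n)$. For localized noise of
order $q/2$, the test reads $q<p-2$. Sufficiency follows from convex test
functions with a moving scale, and necessity from a construction of
solutions that oscillate on arbitrarily many scales.
\end{abstract}

\section{Introduction}

The subject of this paper is the large deviation principle (LDP), as
$\eps\to0$, of the It\^o equation
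\be\label{eq}
du^\eps+(-\Delta)^\alpha u^\eps\,dt+F(t,x,u^\eps)\,dt
=g(t,x)\,dt+\sqrt\eps\,\sigma(t,x,u^\eps)\,dW,\qquad x\in\R^n,
\ee
with initial condition
\be\label{ic}
u^\eps(0)=u_0\in L^2(\R^n).
\ee
Here $\alpha\in(0,1]$, the drift $F$ is dissipative of order $p-1$ with
$p>2$, and $W$ is a cylindrical Wiener process in $l^2$. Set $H=L^2(\R^n)$,
$V=H^\alpha(\R^n)$ and $Q=(0,T)\times\R^n$. The solutions live in the energy
space
$$
\cale=C([0,T],H)\cap L^2(0,T;V)\cap L^p(Q),
$$
which we equip with the sum of the three norms. We ask how fast $\sigma$ may
grow for the LDP to hold in $\cale$, and when the LDP is uniform over all
initial data.

On bounded domains, the LDP for polynomial drifts goes back to \cite{CR,RZ}.
Salins \cite{S21} gave sufficient conditions for uniformity over all
continuous initial data, and unbounded sets of data for the stochastic heat
equation are studied in \cite{ST}.

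On $\R^n$, Wang \cite{W23} treated Lipschitz coefficients
$\sigma=\sigma_1(t,x)+\kappa(x)\sigma_2(t,x,u)$ with
$\kappa\in L^2\cap L^\infty$. He proved the LDP in
$C([0,T],H)\cap L^2(0,T;V)$, and obtained it in $\cale$ under the additional
strong dissipativeness condition
\be\label{strong}
(F(t,x,s_1)-F(t,x,s_2))(s_1-s_2)\ge c|s_1-s_2|^p-C|s_1-s_2|^2 .
\ee
In \cite{W24}, under a strengthened form of \eqref{strong}, he allowed
$|\sigma|^2$ to grow like $|u|^q$ with $q\le1+p/2$ and proved uniformity on
bounded subsets of $H$. The same restriction on $q$ appears in the work of
R.~Wang, Chen and B.~Wang \cite{WCW} on McKean--Vlasov equations, where it is
noted that the method fails for $1+p/2<q<p$. Recently, Wang and Yang \cite{WY}
proved uniformity over all of $H$, assuming \eqref{strong}, $p>4$, and
localized Lipschitz noise.

We extend the trajectory results of \cite{W23,W24,WY} and show that the
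extensions are sharp.
\begin{enumerate}
\item[(i)] The LDP holds in $\cale$, uniformly on bounded subsets of $H$,
without \eqref{strong} and without the factor $\kappa$ (Theorem \ref{main}).
For the drifts of \cite{W24}, every $q\le p$ is allowed. The exponent $p$
cannot be increased (Proposition \ref{super}).
\item[(ii)] If $|\sigma(t,x,s)|\le\omega(x,|s|)$ with $\omega$ nondecreasing
in its last argument, then the LDP is uniform over all of $H$ provided
\be\label{test}
\int_1^\infty\frac{\|\omega(\cdot,r)\|^2_{L^2(\R^n)}}{r^{p-1}}\,dr<\infty .
\ee
\item[(iii)] If $|\sigma|$ is comparable to $\omega$, and $F$ and $g$ are as
in \cite{W23}, then \eqref{test} is also necessary (Theorem \ref{main2}).
\end{enumerate}
For example, let $F=|u|^{p-2}u$, $g=0$ and $\sigma=\kappa(x)(1+u^2)^{q/4}$,
where $\kappa$ is a smooth cutoff function. Then:
\begin{center}
\begin{tabular}{ll}
$0\le q<p-2$ & the LDP is uniform on $H$;\\
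$p-2\le q\le p$ & the LDP is uniform on bounded sets, but not on $H$;\\
$p<q<2p-2$ & the action functional need not be a good rate function.
\end{tabular}
\end{center}
In particular, the condition $p>4$ of \cite{WY} is optimal: uniformity on $H$
fails for the Allen--Cahn drift $u^3-u$ with $\sigma=\kappa(x)u$. To our
knowledge, no necessary condition for such uniformity was known for
\eqref{eq}. Our converse concerns the norm of $\cale$, and we do not determine
the threshold for weaker norms.

Several ideas come from earlier work. Superlinear noise is absorbed by the
drift, as in \cite{W24}. Bounds of size $t^{-1/(p-2)}$ that do not depend on
$u_0$ are the basis of \cite{S21,WY}, and \cite{WY} derives them by truncation
in order to bound the Hilbert--Schmidt norm of $\sigma$ along controlled paths.
That the weak convergence method can work without compact embeddings was shown
in other settings in \cite{TV,WZZ}; we too need no tail estimates.

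There are two main new ingredients. The first is a convex test function whose
scale decreases in time. Its time derivative controls the $L^p$ norm of the
difference of two solutions, and so replaces \eqref{strong}
(Lemma \ref{stab}). The second is a family of solutions that oscillate on many
scales (Lemma \ref{osc}). Along them the noise injects an arbitrarily large
amount of energy into high frequencies.

Section 2 states the criterion for uniform LDPs that we use, and Section 3
contains the assumptions and well-posedness. We prove the uniform LDP in
Section 4 and the necessity of \eqref{test} in Section 5. Section 6 deals with
the case $q>p$.

\section{Weak convergence method for uniform large deviations}

Let $W$ be defined on a filtered probability space with the usual conditions,
and realize it in a Hilbert space $\mathbb U$ into which $l^2$ is embedded by
a Hilbert--Schmidt map. Write $|\cdot|$ for the norm of $l^2$. Let
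$$
S_N=\Big\{v\in L^2(0,T;l^2):\int_0^T|v|^2dt\le N\Big\}
$$
carry the weak topology, and let $\cala_N$ be the set of progressively
measurable processes with paths in $S_N$.

Let $\calk\subseteq H$. Suppose $\calg^\eps_{u_0}:C([0,T],\mathbb U)\to\cale$
is measurable for $u_0\in\calk$ and small $\eps\ge0$. Put
$X^\eps_{u_0}=\calg^\eps_{u_0}(W)$ and
\be\label{rate}
I_{u_0}(\varphi)=\inf\Big\{\frac12\int_0^T|v|^2dt:\
\calg^0_{u_0}\Big(\int_0^\cdot v\,dt\Big)=\varphi\Big\},
\qquad\inf\emptyset=\infty .
\ee
The function $I_{u_0}$ is a good rate function if its level sets
$I^s_{u_0}=\{I_{u_0}\le s\}$ are compact.

\begin{defn}[\cite{FW}]
The family $\{X^\eps_{u_0}\}$ satisfies the Freidlin--Wentzell LDP uniformly
on $\calk$ if, for all $\delta,s_0>0$,
\begin{align}
&\liminf_{\eps\to0}\inf_{u_0\in\calk}\inf_{\varphi\in I^{s_0}_{u_0}}
\big(\eps\log\PP(\|X^\eps_{u_0}-\varphi\|_\cale<\delta)+I_{u_0}(\varphi)\big)
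\ge0,\label{lower}\\
&\limsup_{\eps\to0}\sup_{u_0\in\calk}\sup_{0\le s\le s_0}
\big(\eps\log\PP({\rm dist}(X^\eps_{u_0},I^s_{u_0})\ge\delta)+s\big)\le0.
\nonumber
\end{align}
\end{defn}

For a single initial value and a good rate function, this is the usual LDP.
The following criterion of Salins rests on the variational representation of
\cite{BD}.

\begin{prop}[{\cite[Theorems 2.10 and 2.13]{S19}}]\label{crit}
Suppose that for all $N,\delta>0$:
\begin{enumerate}
\item[{\bf(H1)}] uniformly in $u_0\in\calk$ and $v\in\cala_N$, as $\eps\to0$,
$$
\PP\Big(\Big\|\calg^\eps_{u_0}\Big(W+\eps^{-1/2}\int_0^\cdot v\,dt\Big)
-\calg^0_{u_0}\Big(\int_0^\cdot v\,dt\Big)\Big\|_\cale>\delta\Big)\to0;
$$
\item[{\bf(H2)}] the set $\{\calg^0_{u_0}(\int_0^\cdot v\,dt):v\in S_N\}$ is
compact in $\cale$ for each $u_0\in\calk$.
\end{enumerate}
Then the LDP holds uniformly on $\calk$ with the good rate functions
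\eqref{rate}.
\end{prop}

\section{Existence and uniqueness of solutions}

Write $A=(-\Delta)^\alpha$, $p'=p/(p-1)$ and $\gamma=1/(p-2)$. We identify
$L^2(\R^n,l^2)$ with the space of Hilbert--Schmidt operators from $l^2$ to
$H$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to this space or to
$H$. The arguments $(t,x)$ are usually omitted.

Let $F:Q\times\R\to\R$ and $\sigma:Q\times\R\to l^2$ be measurable, and
continuous in the last variable. Let $g=g_1+g_2$ with $g_1\in L^2(Q)$ and
$g_2\in L^{p'}(Q)$. We assume that there are $L\ge1$ and $\lambda,C>0$ such
that $f(s)=F(s)+Ls$ satisfies
\begin{gather}
f(0)=0,\qquad D(s_1,s_2):=(f(s_1)-f(s_2))(s_1-s_2)\ge0,\label{A1}\\
f(s)s\ge\lambda|s|^p-\psi_1,\qquad|f(s)|\le C(|s|+|s|^{p-1})+\psi_2,
\label{A2}\\
\sigma_0:=\sigma(0)\in L^2(Q,l^2),\qquad
|\sigma(s_1)-\sigma(s_2)|^2\le L\,D(s_1,s_2),\label{A3}
\end{gather}
where $\psi_1\in L^1(Q)$ and $\psi_2\in L^{p'}(Q)$ are nonnegative. We put
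$$
G=\psi_1+g_1^2+|g_2|^{p'}+|\sigma_0|^2\in L^1(Q),\qquad\eps_0=1/(4L).
$$

If $\partial_sF$ is bounded below, then \eqref{A1} and \eqref{A3} hold with a
large $L$ for every uniformly Lipschitz $\sigma$ with
$\sigma_0\in L^2(Q,l^2)$, provided $F(0)=0$. Thus the setting of \cite{W23} is
included. The drift may be constant on each interval $[4^j,2\cdot4^j]$, in
which case \eqref{strong} fails. The drifts of \cite{W24} satisfy, for large
$L$,
$$
D(s_1,s_2)\ge c\,(1+|s_1|^{p-2}+|s_2|^{p-2})|s_1-s_2|^2 ,
$$
so for them \eqref{A3} allows $|\partial_s\sigma|^2\le C(1+|s|^{p-2})$. This is
the range $q\le p$. A nonzero term $F(0)\in L^{p'}(Q)$, as allowed in
\cite{W24,WY}, can be moved into $g$; by Young's inequality, \eqref{A2}
persists with a smaller $\lambda$.

We shall use two consequences of \eqref{A3}:
\begin{gather}
|\sigma(s_1)|^2\le2|\sigma(s_2)|^2+2L\,D(s_1,s_2),\label{sig1}\\
|s_1-s_2|\,|\sigma(s_1)-\sigma(s_2)|\,|v|
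\le\tfrac12D(s_1,s_2)+\tfrac L2|v|^2|s_1-s_2|^2 .\label{sig2}
\end{gather}
Consider the controlled equation
\be\label{contr}
du+Au\,dt+F(u)\,dt=g\,dt+\sigma(u)v\,dt+\sqrt\eps\,\sigma(u)\,dW,
\qquad u(0)=u_0 .
\ee
A solution is an adapted process with paths in $\cale$ that satisfies the
integrated equation in $(V\cap L^p(\R^n))^*$. All terms make sense, since
$u\in\cale$ implies $F(u)\in L^2(Q)+L^{p'}(Q)$ and $\sigma(u)\in L^2(Q,l^2)$.

\begin{prop}\label{posed}
Suppose \eqref{A1}--\eqref{A3} hold. For $\eps\in[0,\eps_0]$, $u_0\in H$ and
deterministic $v\in L^2(0,T;l^2)$, problem \eqref{contr} has a unique solution.
\end{prop}

\begin{proof}
Let $\mathcal B(u)=-Au-F(u)+g+\sigma(u)v$. By \eqref{A2}--\eqref{sig2} and
Young's inequality, for $u,z\in V\cap L^p(\R^n)$,
\be\label{mono}
2\langle\mathcal B(u)-\mathcal B(z),u-z\rangle+\eps\|\sigma(u)-\sigma(z)\|^2
\le L(2+|v|^2)\|u-z\|^2
\ee
and
$$
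2\langle\mathcal B(u),u\rangle+\eps\|\sigma(u)\|^2+2\|A^{1/2}u\|^2
+\tfrac\lambda4\|u\|_{L^p}^p\le C(1+|v|^2)\|u\|^2+C\int_{\R^n}G\,dx .
$$
These are the monotonicity and coercivity conditions of \cite{KR}, and the
classical proof (see \cite[Section 4.2]{LR}) applies as follows.

Take Galerkin approximations $u_j$ along a total sequence in $V\cap L^p$. By
coercivity they are bounded in $L^\infty(0,T;L^2(\Omega,H))$,
$L^2(\Omega\times(0,T);V)$ and $L^p(\Omega\times Q)$. Hence $F(u_j)$ is bounded
in $L^2+L^{p'}$ and $\sigma(u_j)$ in $L^2$, over $\Omega\times Q$. Pass to weak
limits along a subsequence. The It\^o formula for intersections of Banach
spaces \cite{GS} shows that the limit $u$ is continuous in $H$ and satisfies
the energy equality. Minty's argument, with the weight
$\exp(-L\int_0^t(2+|v|^2))$ and \eqref{mono}, identifies the limits of
$F(u_j)$ and $\sigma(u_j)$ as $F(u)$ and $\sigma(u)$. Uniqueness follows from
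the energy equality and \eqref{mono}.
\end{proof}

By the Yamada--Watanabe theorem, the solution of \eqref{eq}--\eqref{ic} has the
form $u^\eps=\calg^\eps_{u_0}(W)$. By Girsanov's theorem, for $v\in\cala_N$
the process $u^\eps_v=\calg^\eps_{u_0}(W+\eps^{-1/2}\int_0^\cdot v\,dt)$ solves
\eqref{contr}. For $\eps=0$ we solve \eqref{contr} path by path and write
$u_v=u_v^0=\calg^0_{u_0}(\int_0^\cdot v\,dt)$; on other arguments
$\calg^0_{u_0}$ is set to zero. Finally, $\bar u$ denotes the solution with
$\eps=0$ and $v=0$, and $U$ the solution with $\eps=0$, $v=0$ and $g=0$.

\section{Uniform large deviation principles}

Define
$$
\Lambda(u_0)=\int_0^T\|\sigma(\bar u(t))\|^2dt,\qquad u_0\in H.
$$
By an envelope of $\sigma$ we mean a measurable function
$\omega:\R^n\times[0,\infty)\to[0,\infty)$, nondecreasing in its last argument,
such that for some nonnegative $\psi_3\in L^2(Q)$,
\be\label{env}
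|\sigma(t,x,s)|\le\omega(x,|s|)+\psi_3(t,x).
\ee

\begin{thm}\label{main}
Suppose \eqref{A1}--\eqref{A3} hold. Then the solutions of
\eqref{eq}--\eqref{ic} satisfy the LDP in $\cale$ with the good rate functions
\eqref{rate}, uniformly on every set $\calk\subseteq H$ on which $\Lambda$ is
bounded. This applies
\begin{enumerate}
\item[\rm(i)] to every bounded set $\calk$;
\item[\rm(ii)] to $\calk=H$, if $\sigma$ has an envelope satisfying
\eqref{test}.
\end{enumerate}
\end{thm}

Throughout this section \eqref{A1}--\eqref{A3} are assumed,
$\eps\in[0,\eps_0]$, $v\in\cala_N$ and $u=u^\eps_v$. Constants $C$ may depend
on $T$, $N$ and the coefficients, but not on $\eps$, $v$ or the initial data.
Expectations are taken after localizing the stochastic integrals, and the
localization is removed by Fatou's lemma.

We compare $u$ with a process $z$ that solves
$z'+Az+F(z)=g+\sigma(z)v-\rho$. Three choices will occur:
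\begin{enumerate}
\item[(a)] $z=u_{\tilde v}$ with $\tilde v\in\cala_N$ and any initial value in
$H$, and $\rho=\sigma(z)(v-\tilde v)$;
\item[(b)] $z=0$ and $\rho=g+\sigma_0v$;
\item[(c)] $z=U$ and $\rho=g$, when $v=0$ and $g\in L^2(Q)$.
\end{enumerate}
Put
$$
w=u-z,\quad D=D(u,z),\quad
\mu(t)=\exp\Big(-(L+1)\int_0^t(1+|v|^2)\,ds\Big),\quad y=\mu w .
$$
Note that $1/C\le\mu\le1$. The estimates below come from one inequality.

\begin{lem}\label{ito}
Let $\phi\in C^2(\R)$ be even, with $\phi(0)=0$ and $0\le\phi''\le1$. For
$B,t_0>0$ let $b(t)=B(t+t_0)^{-\gamma}$ and
$$
\Phi(t,s)=b(t)^2\phi(s/b(t)),\qquad\chi(r)=2\phi(r)-r\phi'(r).
$$
Write $\Phi_s(t,y)=\Theta y$ with $0\le\Theta\le1$. Then for $t\in[0,T]$,
\begin{align}
\int_{\R^n}\Phi(t,y(t))\,dx
&+\int_0^t\!\!\int_{\R^n}\Big[\Theta\Big(\frac{\mu^2}2D+(1+|v|^2)y^2
-\mu y\rho\Big)+\gamma B^{2-p}b^p\chi(y/b)\Big]dx\,ds\nonumber\\
&\le\int_{\R^n}\Phi(0,w(0))\,dx+\frac\eps2\int_0^t\mu^2\|\sigma(u)\|^2ds+M(t),
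\label{master}
\end{align}
where $M(t)=\sqrt\eps\int_0^t\mu(\Theta y,\sigma(u)\,dW)$. If $\phi(r)=r^2/2$,
then $\Theta=1$, $\chi=0$, and $\int_0^t\|A^{1/2}y\|^2ds$ may be added to the
left-hand side.
\end{lem}

\begin{proof}
We have $dy+Ay\,dt=h\,dt+\sqrt\eps\mu\sigma(u)\,dW$, where
$$
h=-\mu(f(u)-f(z))+Ly-(L+1)(1+|v|^2)y+\mu(\sigma(u)-\sigma(z))v+\mu\rho
$$
belongs to $L^1(0,T;H)+L^{p'}(Q)$. By \eqref{sig2}, pointwise,
$$
hy\le-\tfrac12\mu^2D-(1+|v|^2)y^2+\mu y\rho .
$$
Since $b'=-\gamma B^{2-p}b^{p-1}$, we also have
$\Phi_t=-\gamma B^{2-p}b^p\chi(s/b)$. So \eqref{master} follows from It\^o's
formula for $\int\Phi(t,y)\,dx$, which we justify as follows.

Let $y_j$ be a mollification of $y$ in $x$. Apply It\^o's formula to
$\Phi(t,y_j(t,x))$ and integrate in $x$. The term $(Ay_j,\Phi_s(t,y_j))$ is
nonnegative because $\Phi_s$ is nondecreasing and Lipschitz in $s$ and vanishes
at $0$; use the Gagliardo form if $\alpha<1$ and the chain rule if $\alpha=1$.
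We drop this term unless $\phi=r^2/2$. The It\^o correction is bounded using
$\Phi_{ss}\le1$. All other terms converge, since $y_j\to y$ in $\cale$ and
hence $\Phi_s(y_j)\to\Phi_s(y)$ in $C([0,T],H)\cap L^p(Q)$.
\end{proof}

In case (b), \eqref{A2} gives $\mu^2D\ge\lambda|y|^p-\psi_1$. Young's
inequality then yields
\be\label{caseb}
\tfrac12\mu^2D+(1+|v|^2)y^2-\mu y\rho
\ge\tfrac18\mu^2D+\tfrac\lambda4|y|^p-CG .
\ee

\begin{lem}\label{energy}
For $v\in S_N$,
\be\label{en1}
\sup_{t\le T}\|u_v\|^2+\int_0^T\big(\|u_v\|_V^2+\|u_v\|_{L^p}^p
+\|\sigma(u_v)\|^2\big)dt\le C(1+\|u_0\|^2).
\ee
For $\eps\in[0,\eps_0]$ and $v\in\cala_N$,
\be\label{en2}
\Sigma:=\E\int_0^T\|\sigma(u^\eps_v)\|^2dt\le C\Lambda(u_0).
\ee
\end{lem}

\begin{proof}
Take $\phi=r^2/2$ in \eqref{master}. Case (b) with $\eps=0$, together with
\eqref{caseb} and \eqref{sig1}, gives \eqref{en1}.

For \eqref{en2} take $z=\bar u$, so that $w(0)=0$ and $\rho=\sigma(\bar u)v$.
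Then $\mu y\rho\le|v|^2y^2+\frac14|\sigma(\bar u)|^2$. By \eqref{sig1} and
$\eps L\le\frac14$,
$$
\tfrac\eps2\mu^2|\sigma(u)|^2\le|\sigma(\bar u)|^2+\tfrac14\mu^2D .
$$
Hence $\E\int_QD\le C\Lambda(u_0)$, and \eqref{sig1} gives \eqref{en2}.
\end{proof}

Next we show that little of $u$ lies above the level $Bt^{-\gamma}$, whatever
the initial value.

\begin{lem}\label{above}
There are $B_1\ge1$ and numbers $\delta_B$, independent of $u_0$, $\eps$ and
$v\in\cala_N$, such that $\delta_B\to0$ as $B\to\infty$ and
$$
\E\int_{\{|u|\ge Bt^{-\gamma}\}}\big(|u|^p+D(u,0)\big)\,dx\,dt
\le\delta_B+C\eps\Sigma,\qquad B\ge B_1 .
$$
\end{lem}

\begin{proof}
Use case (b) with $\phi''(r)=\min\{(|r|-1)_+,1\}$. Then $\Theta=0$ where
$|y|\le b$, and $\Theta\ge\frac14$ where $|y|\ge2b$. Since
$\chi(r)\ge-r\phi'(r)$,
$$
b^p\chi(y/b)\ge-b^{p-2}\Theta y^2\ge-\Theta|y|^p .
$$
Define $B_0$ by $\gamma B_0^{2-p}=\lambda/8$. For $B\ge B_0$, \eqref{master}
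and \eqref{caseb} give
$$
\frac18\,\E\int_Q\Theta\,(\mu^2D+\lambda|y|^p)
\le\int_{\{|u_0|>b(0)\}}u_0^2\,dx+C\,\E\int_{\{|y|>b\}}G+\frac\eps2\Sigma .
$$
Let $t_0\to0$, so that $b(0)\to\infty$. With $Q_B=\{|y|\ge Bt^{-\gamma}\}$ we
obtain
\be\label{ab1}
\E\int_{Q_{2B}}(|u|^p+D)\le C\,\E\int_{Q_B}G+C\eps\Sigma,\qquad B\ge B_0 .
\ee
By \eqref{ab1} for $B_0$ and Chebyshev's inequality,
$\E|Q_B|\le CB^{-p}(1+\eps\Sigma)$ when $B\ge2B_0$. For such $B$,
$$
\E\int_{Q_B}G\le\int_{\{G>B\}}G+CB^{1-p}(1+\eps\Sigma).
$$
Insert this into \eqref{ab1}. Since $|u|\le C|y|$, the lemma follows after
multiplying $B$ by a constant.
\end{proof}

The next lemma takes the place of \eqref{strong}.

\begin{lem}\label{stab}
In cases {\rm(a)} and {\rm(c)}, let
$\mathcal R=\|w(0)\|^2+\E\int_0^T\|\rho\|\,\|w\|\,dt+\eps\Sigma$. Then
\begin{align}
\E\Big(\sup_{t\le T}\|w\|^2+\int_0^T\|w\|_V^2dt\Big)&\le C\mathcal R,
\label{st1}\\
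\E\|w\|_{L^p(Q)}^p&\le CB^{p-2}\mathcal R+C\delta_B,\qquad B\ge B_1 .
\label{st2}
\end{align}
\end{lem}

\begin{proof}
For \eqref{st1}, take $\phi=r^2/2$ in \eqref{master} and use the Burkholder
inequality in the form
$\E\sup_t|M|\le\frac18\E\sup_t\|y\|^2+C\eps\Sigma$.

For \eqref{st2}, take $\phi''(r)=(1-|r|^{p-2})_+$. A direct computation gives
$$
\chi(r)=\frac{p-2}{p(p-1)}|r|^p\quad(|r|\le1),\qquad
\chi'(r)=\phi'(1)>0\quad(r>1).
$$
Thus $\chi\ge0$, and the term containing $\chi$ in \eqref{master} is at least
$\frac{B^{2-p}}{p(p-1)}|y|^p\one_{\{|y|\le b\}}$. Take expectations, let
$t_0\to0$, and use $|y|\le|w|\le C|y|$. Replacing $B$ by $2B$, we get
$$
\E\int_{\{|w|<2Bt^{-\gamma}\}}|w|^p\le CB^{p-2}\mathcal R .
$$
Where $|w|\ge2Bt^{-\gamma}$, the larger of $|u|$ and $|z|$ is at least
$|w|/2\ge Bt^{-\gamma}$. There,
$$
|w|^p\le2^p\big(|u|^p\one_{\{|u|\ge Bt^{-\gamma}\}}
+|z|^p\one_{\{|z|\ge Bt^{-\gamma}\}}\big).
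$$
Apply Lemma \ref{above} to $u$, and with $\eps=0$ to $z$. In case (c) the same
$\delta_B$ serves, since removing $g$ only decreases $G$.
\end{proof}

\begin{lem}\label{weak}
If $v_j\to v$ in $S_N$, then $u_{v_j}\to u_v$ in $\cale$.
\end{lem}

\begin{proof}
Let $w_j=u_{v_j}-u_v$ and
$$
r_j=\sup_{t\le T}\Big|\int_0^t\big(\sigma(u_v)(v_j-v),w_j\big)\,ds\Big| .
$$
The energy equality, \eqref{mono} and Gronwall's inequality give
$\sup_t\|w_j\|^2\le Cr_j$. We claim that $r_j\to0$.

By \eqref{en1}, $w_j$ is bounded in $C([0,T],H)$. So we may replace the fixed
function $\sigma(u_v)\in L^2(Q,l^2)$ by elements of a dense subspace. By
linearity it suffices to treat $a(t)\xi(x)e$, with $a\in L^\infty(0,T)$,
$\xi\in C_c^\infty(\R^n)$ and $e\in l^2$. By \eqref{contr} and \eqref{en1}, the
functions $(w_j(\cdot),\xi)$ are bounded in $W^{1,1}(0,T)$, hence precompact in
$L^2(0,T)$. Therefore
$$
\{\one_{[0,t]}\,a\,(w_j,\xi)\,e:\ t\le T,\ j\ge1\}
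$$
is precompact in $L^2(0,T;l^2)$. Weak convergence is uniform on precompact
sets, which proves the claim.

Now apply Lemma \ref{stab} with $u=u_{v_j}$ and $z=u_v$. We have
$$
\mathcal R\le C\|\sigma(u_v)\|_{L^2(Q,l^2)}\sup_t\|w_j\|\to0 .
$$
Let $j\to\infty$ and then $B\to\infty$.
\end{proof}

\medskip\noindent{\bf Proof of Theorem \ref{main}.}
Since $S_N$ is compact, Lemma \ref{weak} gives {\bf(H2)}. Apply Lemma
\ref{stab} with $u=u^\eps_v$, $z=u_v$ and the same initial value. Then $\rho=0$,
and $\mathcal R\le C\eps\Lambda(u_0)$ by \eqref{en2}. Letting $\eps\to0$ and
then $B\to\infty$ gives {\bf(H1)} on every set where $\Lambda$ is bounded. So
Proposition \ref{crit} applies.

Assertion (i) follows from \eqref{en1}. For (ii), on the set
$\{|\bar u|\ge B_1t^{-\gamma}\}$ we use
$|\sigma(\bar u)|^2\le2|\sigma_0|^2+2LD(\bar u,0)$ and Lemma \ref{above}. On its
complement we use \eqref{env}. This gives
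\begin{align*}
\Lambda(u_0)&\le C+2\int_0^T\|\omega(\cdot,B_1t^{-\gamma})\|^2dt\\
&=C+2(p-2)B_1^{p-2}\int_{B_1T^{-\gamma}}^\infty
\frac{\|\omega(\cdot,r)\|^2}{r^{p-1}}\,dr .
\end{align*}
The right-hand side does not depend on $u_0$, and it is finite by \eqref{test}
and the monotonicity of $\omega$. \qed

\medskip
Lemma \ref{stab} also shows that $u_v$ is continuous in $u_0$, uniformly in
$v\in S_N$. The level sets are therefore continuous in the Hausdorff metric,
and \cite[Theorem 2.7]{S19} gives the Dembo--Zeitouni uniform LDP on compact
subsets of $H$.

\section{Large deviation principles over the entire phase space}

We now prove the converse of Theorem \ref{main}(ii). As in \cite{W23}, assume
\be\label{lip}
g\in L^2(Q),\qquad
|F(s_1)-F(s_2)|\le C(1+|s_1|^{p-2}+|s_2|^{p-2})|s_1-s_2| .
\ee
Assume also that the envelope in \eqref{env} is sharp: for some $c_0\in(0,1]$,
\be\label{env2}
|\sigma(t,x,s)|\ge c_0\,\omega(x,|s|)-\psi_3(t,x).
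\ee
The value $\|\omega(\cdot,r)\|=\infty$ is allowed.

\begin{thm}\label{main2}
Suppose \eqref{A1}--\eqref{A3}, \eqref{env}, \eqref{lip} and \eqref{env2} hold.
Then the LDP in $\cale$ is uniform on $H$ if and only if \eqref{test} holds.
If \eqref{test} fails, then for all sufficiently small $\eps>0$ and every
$\delta>0$,
\be\label{fail}
\inf_{u_0\in H}\PP\big(\|u^\eps-\bar u\|_\cale\le\delta\big)=0 .
\ee
\end{thm}

For instance, take $F=u^3-u$ and $\sigma=\kappa(x)u/\log^\nu(e+u^2)$, with
$0\ne\kappa\in L^2\cap L^\infty$ and $0\le\nu\le1$. Uniformity on $H$ holds
exactly when $\nu>1/2$. For $\sigma=u$ it fails for every $p$.

Let $P_t=e^{-tA}$. Its kernel is
$k_t(x)=t^{-n/(2\alpha)}k_1(t^{-1/(2\alpha)}x)$, where $k_1$ is a smooth,
positive, radially decreasing probability density. We have
$\partial_tk_t=-(nk_t+x\cdot\nabla k_t)/(2\alpha t)$ and
$\int|x\cdot\nabla k_t|\,dx=n$. Hence, on $L^r(\R^n)$ with $1\le r\le\infty$,
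\be\label{anal}
\|P_t(I-P_s)\|_{L^r\to L^r}\le\frac{ns}{\alpha t}.
\ee
Given $t_0>0$, we write $\bar t=t+t_0$ and $\bar s=s+t_0$.

We begin with a criterion for the solution to leave a tube around $U$.

\begin{lem}\label{exit}
Fix $\tau\in(0,T]$ and $c_1>0$. Consider a sequence of initial values and, for
each of them, operators $\Pi_t=I$ or $\Pi_t=I-P_{\bar t}$ with some $t_0>0$.
Put
$$
\Lambda_0=\int_0^\tau\|\sigma(U)\|^2dt,\qquad
\Lambda_1=\int_0^\tau(\Pi_t\sigma(U),\sigma(U))\,dt,
$$
and let $K\ge1$ satisfy
\be\label{K}
\int_{\R^n}(1+|U(t)|^{p-2})|\Pi_t\xi|^2dx\le K\|\xi\|_V^2,
\qquad\xi\in V,\quad\text{a.e. }t\le\tau .
\ee
Suppose $\Lambda_1\ge c_1\Lambda_0$ and $\Lambda_0/K\to\infty$ along the
sequence. Then for $0<\eps<\min\{\eps_0,c_1/(6L)\}$ and every $\delta>0$, we
have $\PP(\|u^\eps-U\|_\cale\le\delta)\to0$.
\end{lem}

\begin{proof}
Here constants may depend on $\eps$ and $\delta$, but not on the index of the
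sequence. Let $u=u^\eps$, $w=u-U$ and
$\varsigma=\tau\wedge\inf\{t:\|w(t)\|>\delta\}$. Put
$Z=\int_0^\varsigma\int_{\R^n}D(u,U)\,dx\,dt$ and
$$
M_0=2\sqrt\eps\int_0^\varsigma(w,\sigma(u)\,dW),\qquad
M_1=2\sqrt\eps\int_0^\varsigma(\Pi_tw,\sigma(u)\,dW).
$$
The energy equality and \eqref{sig1} give
\be\label{Z}
\tfrac32Z\le C+2\eps\Lambda_0+M_0 .
\ee
Thus $\E Z\le C(1+\Lambda_0)$, and by \eqref{sig1} again,
$\E(M_0^2+M_1^2)\le C(1+\Lambda_0)$. Consequently
$\PP(|M_0|+|M_1|>\Lambda_0^{3/4})\to0$. It remains to show that the event
$$
\Omega_0=\{\|w\|_\cale\le\delta,\ |M_0|+|M_1|\le\Lambda_0^{3/4}\}
$$
is eventually null. On $\Omega_0$ we have $\varsigma=\tau$, and \eqref{Z} gives
$Z\le3\eps\Lambda_0$ for large $\Lambda_0$.

Apply It\^o's formula to $(\Pi_tw,w)$. This quantity is $\|w\|^2$ or
$\|w\|^2-\|P_{\bar t/2}w\|^2$, and $P_{\bar t/2}w$ is an $H$-valued It\^o
process. We obtain
\begin{align*}
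\eps\int_0^\tau(\Pi_t\sigma(u),\sigma(u))\,dt
={}&(\Pi_\tau w(\tau),w(\tau))-M_1
+2\int_0^\tau\langle f(u)-f(U),\Pi_tw\rangle\,dt\\
&+\int_0^\tau\big[2\langle Aw,\Pi_tw\rangle-(\Pi_t'w,w)
-2(Lw+g,\Pi_tw)\big]dt .
\end{align*}
Since $0\le\Pi_t\le I$ and $0\le\Pi_t'\le A$, the first and last terms on the
right are bounded by $C$ on $\Omega_0$. By \eqref{lip},
$$
|f(u)-f(U)|^2\le C(1+|U|^{p-2}+|w|^{p-2})D(u,U).
$$
Use the Cauchy--Schwarz inequality, \eqref{K}, and
$\|\Pi_tw\|_{L^p}\le2\|w\|_{L^p}$. They bound the term containing $f$ by
$C(ZK)^{1/2}$. The right-hand side is therefore $o(\Lambda_0)$ on $\Omega_0$.
By \eqref{A3}, the left-hand side is at least
$$
\eps\big(\tfrac12\Lambda_1-LZ\big)
\ge\eps\big(\tfrac12c_1-3\eps L\big)\Lambda_0 .
$$
These two bounds are incompatible for large $\Lambda_0$.
\end{proof}

To apply Lemma \ref{exit} we need solutions of size $t^{-\gamma}$ that
oscillate on the spatial scale $t^{1/(2\alpha)}$ for all small $t$. We start
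from the lacunary series
$$
\ell(t,x)=\sum_{j\ge0}\nu_j^\gamma e^{-t\nu_j}\cos(2^jx_1),
\qquad\nu_j=4^{\alpha j}.
$$
It satisfies $P_s\ell(t)=\ell(t+s)$ and
\be\label{ell}
|\ell|\le C_1t^{-\gamma},\qquad
|\partial_{x_1}\ell|\le C_1t^{-\gamma-1/(2\alpha)} .
\ee
Let $a=e^{-4}/12$, and fix $\eta\in(0,a/2]$ with
$(2\eta/a)^{(p-2)/2}\le c_0/2$. Define
$$
E_t^+=\{x:|\ell(t,x)|\ge2at^{-\gamma}\},\qquad
E_t^-=\{x:|\ell(t,x)|\le\eta t^{-\gamma}\}.
$$
These sets depend only on $x_1$ and are $2\pi$-periodic. For $\theta\in\R$ we
write $x+\theta$ for $(x_1+\theta,x_2,\dots,x_n)$.

\begin{lem}\label{sets}
There is $m_0>0$ such that for $0<t\le1$ and $x\in\R^n$,
\be\label{mass}
\frac1{2\pi}\int_0^{2\pi}\one_{E_t^+}(x+\theta)\,
(P_t\one_{E_t^-})(x+\theta)\,d\theta\ge m_0 .
\ee
\end{lem}

\begin{proof}
Choose $i\ge0$ with $1\le t\nu_i\le4$. Average
$\ell(t,x)(1\pm\cos(2^ix_1))$ in $x_1$ over any interval of length
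$d=2\pi2^{k-i}$, where $k$ is a positive integer. The terms with $j\ge i-k$ and
$j\ne i$ contribute zero. The term $j=i$ contributes
$\pm\frac12\nu_i^\gamma e^{-t\nu_i}$. The terms with $j<i-k$ contribute at most
$C4^{-\alpha\gamma k}\nu_i^\gamma$ in absolute value.

Fix $k$ so that the last bound is at most $\frac14e^{-4}\nu_i^\gamma$. The
weights $1\pm\cos(2^ix_1)$ are nonnegative with mean one. Hence on every such
interval $\ell(t)$ takes a value at least $3at^{-\gamma}$, a value at most
$-3at^{-\gamma}$, and the value zero.

Since $d$ is comparable to $t^{1/(2\alpha)}$, \eqref{ell} shows that each of
$E_t^\pm$ fills a fixed fraction of every interval of length $d$. One of $d$ and
$2\pi$ is an integer multiple of the other, so $E_t^+$ also fills that fraction
of a period. Finally, $k_t\ge cd^{-n}$ on $[-d,d]^n$, so $P_t\one_{E_t^-}$ is
bounded below by a positive constant. This proves \eqref{mass}.
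\end{proof}

Let $\zeta_R(x)=\min\{1,(2-|x|/R)_+\}$. The next lemma transfers the
oscillations to the nonlinear equation by a Lyapunov--Perron type argument.

\begin{lem}\label{osc}
There are $\beta>0$ and $0<\tau\le\min\{T,\frac12\}$ with the following
property. For $t_0\in(0,\tau]$, $R\ge R_0(t_0)$ and $\theta\in[0,2\pi]$, there is
$u_0\in H$ whose solution $U$ satisfies
\be\label{shadow}
|U(t,x)-\beta\zeta_R(x)\ell(\bar t,x+\theta)|\le\eta\beta\,\bar t^{\,-\gamma}
\quad\text{a.e. on }(0,\tau)\times\R^n .
\ee
\end{lem}

\begin{proof}
Let $U^{\rm lin}(t)=P_t(\zeta_R\,\ell(t_0,\cdot+\theta))$. For $t\le\tau$,
$$
|U^{\rm lin}(t,x)-\zeta_R(x)\ell(\bar t,x+\theta)|
\le C_1t_0^{-\gamma}\int_{\R^n}k_\tau(x')\min\{1,|x'|/R\}\,dx' .
$$
This is at most $\frac\eta2\bar t^{\,-\gamma}$ when $R\ge R_0(t_0)$.

Fix an integer $m>\gamma$ and define
$$
\mathcal Th(t)=\int_0^tP_{t-s}(I-P_{\bar s})^mh(s)\,ds
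+\sum_{j=1}^m(-1)^j\binom mj\int_t^\tau P_{t-s+j\bar s}\,h(s)\,ds .
$$
All time indices are nonnegative. Expanding the power shows that
\be\label{duh}
\mathcal Th(t)=P_t\big(\mathcal Th(0)\big)+\int_0^tP_{t-s}h(s)\,ds .
\ee
The norm of $P_{t-s}(I-P_{\bar s})^m$ on $L^r$ is at most $C(\bar s/\bar t)^m$.
Indeed, this is trivial if $\bar s\ge\bar t/2$, and otherwise it follows by
applying \eqref{anal} $m$ times. Since $m>\gamma>0$, for $r=2$ and $r=\infty$,
\be\label{Tb}
\sup_{t\le\tau}\bar t^{\,\gamma}\|\mathcal Th(t)\|_{L^r}
\le C\operatorname*{ess\,sup}_{s\le\tau}\bar s^{\,\gamma+1}\|h(s)\|_{L^r},
\ee
with $C$ independent of $\tau$ and $t_0$.

Consider the set
$$
\mathcal M=\big\{z\in L^\infty(0,\tau;H):\
|z-\beta U^{\rm lin}|\le\tfrac12\eta\beta\,\bar t^{\,-\gamma}\ \text{a.e.}\big\},
$$
which is complete for the norm $\operatorname{ess\,sup}_t\bar t^{\,\gamma}\|z(t)\|$.
Its elements satisfy $|z|\le C_2\beta\bar t^{\,-\gamma}$ with $C_2=C_1+a$. By
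\eqref{lip} and $\bar t\le2\tau$, the Lipschitz constant of $F$ on this range is
at most $C(\tau+\beta^{p-2})/\bar t$. Choose $\tau$ and $\beta$ small. By
\eqref{Tb} with $r=\infty$ and $F(0)=0$, the map
$z\mapsto\beta U^{\rm lin}-\mathcal TF(z)$ sends $\mathcal M$ into itself. By
\eqref{Tb} with $r=2$, it is a contraction.

Its fixed point $z$ satisfies \eqref{shadow}. By \eqref{duh}, it is a mild
solution of $z'+Az+F(z)=0$ with $z(0)\in H$ and $F(z)\in L^\infty(0,\tau;H)$. It
is also bounded, so it lies in the energy space on $[0,\tau]$. By uniqueness it
is the solution $U$ with $u_0=z(0)$.
\end{proof}

\medskip\noindent{\bf Proof of Theorem \ref{main2}.}
Sufficiency is Theorem \ref{main}(ii). Since $I_{u_0}(\bar u)=0$, \eqref{fail}
contradicts \eqref{lower}. So it remains to prove \eqref{fail} when
$$
J(r):=\int_1^r\|\omega(\cdot,s)\|^2s^{1-p}ds\to\infty\qquad(r\to\infty).
$$

{\bf Step 1: reduction.}
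Apply Lemma \ref{stab} in case (c) with $\eps=0$, so that $w=\bar u-U$. Then
$\mathcal R\le C\sup_t\|w\|$, and \eqref{st1} gives $\mathcal R\le C$. By
\eqref{st1}--\eqref{st2}, $\|\bar u-U\|_\cale\le C$ for all $u_0$. It therefore
suffices to find a sequence satisfying the hypotheses of Lemma \ref{exit}.

We use the solutions of Lemma \ref{osc}. Put $a_+=a\beta$ and $a_-=2\eta\beta$.
By \eqref{shadow}, $|U|\le C_2\beta\bar t^{\,-\gamma}$ and
\be\label{hl}
\begin{aligned}
|U(t,x)|&\ge a_+\bar t^{\,-\gamma}&&\text{if }|x|\le R\text{ and }
x+\theta\in E^+_{\bar t},\\
|U(t,x)|&\le a_-\bar t^{\,-\gamma}&&\text{if }x+\theta\in E^-_{\bar t}.
\end{aligned}
\ee
For $c>0$ and $R\le\infty$, let
$$
Y_R(c)^2=\int_0^\tau\int_{|x|\le R}\omega(x,c\,\bar t^{\,-\gamma})^2dx\,dt .
$$
Then $Y_R\uparrow Y_\infty$ as $R\to\infty$. A change of variables gives, as
$t_0\to0$,
\be\label{Y}
Y_\infty(c)^2=(p-2)c^{p-2}J(ct_0^{-\gamma})+O(1).
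\ee
If $\|\omega(\cdot,s)\|=\infty$ for some $s$, both sides are infinite for small
$t_0$. Write $r=a_+t_0^{-\gamma}$.

{\bf Step 2: the case $\limsup_{r\to\infty}r^{2-p}J(r)=\infty$.}
Take $\Pi_t=I$, $c_1=1$ and $K=C/t_0$, so that $K$ is a multiple of $r^{p-2}$.
By \eqref{env2} and \eqref{hl},
$$
\Lambda_0\ge\int_0^\tau\int_{|x|\le R}\one_{E^+_{\bar t}}(x+\theta)
\big(c_0\omega(x,a_+\bar t^{\,-\gamma})-\psi_3\big)_+^2dx\,dt .
$$
Average the right-hand side in $\theta$ and use \eqref{mass}. For some $\theta$,
$$
(\Lambda_0/m_0)^{1/2}\ge c_0Y_R(a_+)-\|\psi_3\|_{L^2(Q)} .
$$
Let $r\to\infty$ along a sequence with $r^{2-p}J(r)\to\infty$, and choose $R$
large for each $r$. By \eqref{Y}, $\Lambda_0/K\to\infty$.

{\bf Step 3: the case $J(r)\le Cr^{p-2}$.}
Let $\Gamma=C_2/a$. There is a sequence $r\to\infty$ along which
$J(\Gamma r)\le CJ(r)$, since otherwise $J$ would grow faster than every power.
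Along it, \eqref{env} and \eqref{Y} give
\be\label{L0}
\Lambda_0\le2Y_\infty(C_2\beta)^2+C\le CJ(r)
\ee
for all admissible $R$ and $\theta$.

Take $\Pi_t=I-P_{\bar t}$. We have $\|\Pi_t\xi\|^2\le\bar t\,\|A^{1/2}\xi\|^2$
and $1+|U|^{p-2}\le C/\bar t$. So \eqref{K} holds with a constant $K$.

To bound $\Lambda_1$ from below, we use
$$
2(\Pi_t\xi,\xi)=\iint k_{\bar t}(x-x')|\xi(x)-\xi(x')|^2dx\,dx' .
$$
Define
$$
\Xi(t,x,x')=c_0\omega(x,a_+\bar t^{\,-\gamma})\one_{\{|x|\le R\}}
-\omega(x',a_-\bar t^{\,-\gamma})-\psi_3(t,x)-\psi_3(t,x').
$$
By \eqref{env}, \eqref{env2} and \eqref{hl},
$$
2\Lambda_1\ge\int_0^\tau\!\!\iint k_{\bar t}(x-x')\,
\one_{E^+_{\bar t}}(x+\theta)\,\one_{E^-_{\bar t}}(x'+\theta)\,
\Xi_+^2\,dx\,dx'\,dt .
$$
Average the right-hand side over $\theta\in[0,2\pi]$. By periodicity, the factor
in front of $\Xi_+^2$ becomes a nonnegative function of $t$ and $x-x'$. By
\eqref{mass}, its integral in $x-x'$ is at least $m_0$. Decrease it so that this
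integral equals $m_0$ for each $t$, and apply the triangle inequality in the
corresponding weighted $L^2$ space. For some $\theta$ we obtain
$$
(2\Lambda_1/m_0)^{1/2}\ge c_0Y_R(a_+)-Y_\infty(a_-)-2\|\psi_3\|_{L^2(Q)} .
$$
By \eqref{Y} and the choice of $\eta$,
$Y_\infty(a_-)\le\frac{c_0}2Y_\infty(a_+)+C$. Choose $R\ge R_0(t_0)$ with
$Y_R(a_+)\ge\frac34Y_\infty(a_+)$. Then $\Lambda_1\ge cJ(r)$ for large $r$.
Together with \eqref{L0}, this gives $\Lambda_1\ge c_1\Lambda_0$ and
$\Lambda_0\ge\Lambda_1\to\infty$.

In both cases Lemma \ref{exit} applies, and \eqref{fail} follows. \qed

\section{Optimality of the critical growth rate}

We finally show that the order $p/2$ of the noise in Theorem \ref{main} cannot
be increased. It is enough to consider orders slightly above $p/2$.

\begin{prop}\label{super}
Let $p<q<2p-2$, $F=|u|^{p-2}u$, $g=0$ and $u_0=0$. Consider the scalar noise
coefficient $\sigma=\kappa(x)h(u)$, where $h(s)=(1+s^2)^{q/4}$,
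$\kappa\in C_c^\infty(\R^n)$, $\kappa\ge0$, and $\kappa=1$ for $|x|\le2$. Then
there is a sequence of controls, bounded in $L^2(0,T)$, whose solutions $u_v$
exist and are unbounded in $C([0,T],H)$. In particular, \eqref{rate} is not a
good rate function.
\end{prop}

\begin{proof}
Let $b(t)=(1-t/T)^{-\gamma}-1$, so that $b'=\frac\gamma T(1+b)^{p-1}$. Put
$$
v(t)=C_*(1+b(t))^{p-1-q/2},
$$
with $C_*$ to be chosen. Since $q>p$, we have $\gamma(2p-2-q)<1$, and hence
$v\in L^2(0,T)$.

For $T'<T$ use the bounded control $v\one_{[0,T']}$. Since $q/2<p-1$, zero is a
subsolution and every large constant is a supersolution. Truncating the
nonlinearities outside this range gives a bounded nonnegative solution
$u\in\cale$.

Let $\mathcal H(s)=\int_s^\infty dr/h(r)$ for $s\ge0$. Let $\Psi$ be its inverse
on $(0,\mathcal H(0)]$, extended by zero to the right. Then $\Psi$ is convex and
nonincreasing, and $\Psi'=-h(\Psi)$ where $\Psi>0$. Take a smooth $\psi\ge0$
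with $\psi=0$ for $|x|\le1$ and $\psi=\mathcal H(0)$ for $|x|\ge2$. Define
$$
z(t,x)=\Psi\big(\mathcal H(b(t))+\psi(x)\big).
$$
On $[0,T']$ this function is Lipschitz and supported in $|x|\le2$. It satisfies
$z(0)=0$, $0\le z\le b$, and $z=b$ for $|x|\le1$.

For smooth convex $\Psi$ one has $A\Psi(\xi)\le\Psi'(\xi)A\xi$. By approximation,
in the weak sense,
$$
Az\le\|A\psi\|_{L^\infty}h(z)\one_{\{|x|\le2\}} .
$$
Moreover, $z_t\le h(z)b'/h(b)$ and $z^{p-1}\le Ch(z)(1+b)^{p-1-q/2}$, and both
left-hand sides vanish for $|x|>2$. So for $C_*$ large, independently of $T'$,
$$
z_t+Az+z^{p-1}\le\kappa h(z)v .
$$
Test the difference of this inequality and the equation of $u$ with $(z-u)_+$.
The nonlinearities are Lipschitz on bounded sets, so Gronwall's inequality gives
$u\ge z$ on $[0,T']$. Hence $\|u(T')\|\ge c\,b(T')$, which tends to infinity as
$T'\to T$.
\end{proof}

\end{document}
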